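\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{de}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}

\def\Q{\mathbb{Q}}
\def\fh{\mathfrak{H}}
\def\fp{\mathfrak{p}}
\def\fm{\mathfrak{m}}
\def\DD{\mathcal{D}}
\def\OO{\mathcal{O}}
\def\KK{\mathcal{K}}
\def\TT{\mathcal{T}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ev}{ev}

\title{The number of Ohno relations and quasi-derivation relations for multiple zeta values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ohno's relations and the quasi-derivation relations are two large families of linear relations among multiple zeta values.
We determine their ranks in every weight, for every set of values of the quasi-derivation parameter.
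It follows that the two families differ in all weights $k\geq10$, as Tanaka expected.
It also follows that together they span the linear part of Kawashima's relations exactly when $k\leq15$.
We obtain as well the number of independent Ohno-type relations for finite multiple zeta values.
\end{abstract}

\section{Introduction}
\subsection{Linear relations among multiple zeta values}
Let $\fh=\Q\langle x,y\rangle$, graded by the total degree, which we call the weight.
We write $z=x+y$ and $z_k=x^{k-1}y$. The linear map $Z:x\fh y\to\mathbb{R}$ is given by
\[
Z(z_{k_1}\cdots z_{k_r})=\zeta(k_1,\ldots,k_r)=\sum_{m_1>\cdots>m_r>0}\frac{1}{m_1^{k_1}\cdots m_r^{k_r}}.
\]
A linear relation among multiple zeta values is an element of $\ker Z$.

Let $\tau$ be the anti-automorphism of $\fh$ which exchanges $x$ and $y$.
Let $\sigma=\sum_{m\geq0}\sigma_mu^m$ be the automorphism of $\fh[[u]]$ with $\sigma(x)=x$ and $\sigma(y)=(1-xu)^{-1}y$.
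For $n\geq1$, let $\partial_n$ be the derivation of $\fh$ with $\partial_n(x)=-\partial_n(y)=xz^{n-1}y$.

\begin{de}\label{quasi}
For $c\in\Q$, let $\theta^{(c)}$ be the linear endomorphism of $\fh$ given on words by
\begin{equation}\label{theta}
\theta^{(c)}(a_1\cdots a_l)=\sum_{i=1}^{l}a_1\cdots a_{i-1}\Bigl(\frac{za_i+a_iz}{2}+c\,(l-i)\,\partial_1(a_i)\Bigr)a_{i+1}\cdots a_l,
\end{equation}
where $a_1,\ldots,a_l\in\{x,y\}$. The quasi-derivations are the operators
\[
\partial_n^{(c)}=\frac{1}{(n-1)!}\ad(\theta^{(c)})^{n-1}(\partial_1)\qquad(n\geq1).
\]
\end{de}

One has $\partial_n^{(0)}=\partial_n$.

\begin{de}
For a non-empty subset $C$ of $\Q$, we put
\[
\TT=(1-\tau)(x\fh y),\qquad
\OO=\sum_{m\geq0}\sigma_m(\TT),\qquad
\DD(C)=\sum_{c\in C}\sum_{n\geq1}\partial_n^{(c)}(x\fh y).
\]
We abbreviate $\DD(\{0\})$ to $\DD$. A subscript $k$ denotes the part of weight $k$.
\end{de}

All these spaces lie in $\ker Z$.
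They are spanned respectively by the duality relations, by Ohno's relations (\cite{ohno}), and by the quasi-derivation relations, which were conjectured by Kaneko and proved by Tanaka (\cite{tanaka}).
The space $\DD$ is that of the derivation relations of Ihara, Kaneko and Zagier (\cite{ikz}).
Each of them is contained in the space $\KK$ given by the linear part of Kawashima's relations (\cite{kawashima,tanaka}), which we recall in \S1.2.

Kawashima determined $\dim\KK_k$ for all $k$ (\cite[\S6]{kawashima}).
For the subspaces $\DD$, $\OO$ and $\DD(\Q)$, we know only of tables in low weight (\cite{murahara,tanaka}).
Tanaka found by computation that $\OO_k=\DD(\Q)_k=\KK_k$ for $k\leq9$ and that $\OO_k\neq\DD(\Q)_k$ for $10\leq k\leq13$, and he expected the latter to hold in all higher weights.
He also found that $\OO_k+\DD(\Q)_k=\KK_k$ for $k\leq13$.
Our main theorem gives the dimensions in every weight.
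We write $[t^n]$ for the coefficient of $t^n$.

\begin{thm}[Main Theorem]\label{main}
Let $C$ be a non-empty subset of $\Q$, and let $\nu$ be the cardinality of $C\setminus\{-2\}$, possibly infinite. Put
\[
b_1=1,\qquad b_n=\min\{\nu,n-1\}\quad(n\geq2),\qquad
P(t)=\frac{1-t}{1-2t}\prod_{n\geq1}(1-t^n)^{b_n}.
\]
Then, for every $k\geq2$,
\begin{align*}
\dim\DD(C)_k&=2^{k-2}-b_{k-1}-[t^{k-1}]P(t),\\
\dim(\DD(C)+\TT)_k&=2^{k-2}-b_{k-1}-\frac12\,[t^{k-1}]\Bigl(P(t)-\frac{P(t^2)}{P(t)}\Bigr).
\end{align*}
For $C=\{0\}$ the second number is $\dim\OO_k$, and for $C=\Q$ it is $\dim(\OO+\DD(\Q))_k$.
\end{thm}

\begin{ex}\upshape
The theorem gives the first four rows of the following table. The last row is Kawashima's count.
\[
\begin{array}{c|rrrrrrrr}
k&9&10&11&12&13&14&15&16\\ \hline
\DD&90&181&363&727&1456&2912&5825&11652\\
\OO&98&199&411&830&1691&3403&6874&13801\\
\DD(\Q)&98&200&410&830&1679&3372&6765&13550\\
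\OO+\DD(\Q)&98&200&413&838&1713&3466&7031&14198\\ \hline
\KK&98&200&413&838&1713&3466&7031&14202
\end{array}
\]
In particular, the equality $\OO_k+\DD(\Q)_k=\KK_k$ breaks down at $k=16$.
\end{ex}

\begin{rem}\upshape
It is known that, after a change of variables, $\partial_n^{(c)}$ becomes multiplication by an element $q_n(c)$ of the harmonic algebra (\cite{kmm,tanaka}).
For $c=0$ these elements are the power sums. The formula for $\dim\DD_k$ can therefore also be deduced from the freeness of quasi-symmetric functions over symmetric functions (\cite{mr}).
The main work here concerns general $c$.
We show that the $q_n(c)$ describe a composite of formal diffeomorphisms of the line (Lemma \ref{diffeo}).
This reduces the count to a computation in the Witt algebra (Lemma \ref{key}).
\end{rem}

\subsection{Algebraic setup and notation}
Put $I=\fh y$ and $A=\Q+I$. The words $z_{k_1}\cdots z_{k_r}$ $(r\geq0)$ form a basis of $A$, whose Hilbert series is $(1-t)/(1-2t)$.
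We give $A$ the harmonic product, with unit $1$ and
\[
z_mw*z_nw'=z_m(w*z_nw')+z_n(z_mw*w')+z_{m+n}(w*w'),
\]
and the coproduct
\[
\Delta(z_{k_1}\cdots z_{k_r})=\sum_{i=0}^{r}z_{k_1}\cdots z_{k_i}\otimes z_{k_{i+1}}\cdots z_{k_r}.
\]
Subalgebras and derivations of $A$, and power series over $A$, always refer to the product $*$.
For $M\geq1$, define $\ev_M:A\to\Q[t_1,\ldots,t_M]$ by
\[
\ev_M(z_{k_1}\cdots z_{k_r})=\sum_{M\geq m_1>\cdots>m_r\geq1}t_{m_1}^{k_1}\cdots t_{m_r}^{k_r}.
\]

\begin{prp}[\cite{hoffman1,hoffman2,mr}]\label{qsym}
The algebra $A$ is a commutative connected graded Hopf algebra with the following properties.
\begin{enumerate}
\item[(1)] It is a polynomial algebra on homogeneous generators.
\item[(2)] Each $\ev_M$ is an algebra homomorphism, and $\bigcap_M\ker\ev_M=0$.
\item[(3)] For $r\geq1$, the antipode is given by
\[
S(z_{k_1}\cdots z_{k_r})=(-1)^rx^{k_r-1}z\,x^{k_{r-1}-1}z\cdots z\,x^{k_1-1}y.
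\]
\end{enumerate}
\end{prp}

Let $\varphi$ be the automorphism of $\fh$ with $\varphi(x)=z$ and $\varphi(y)=-y$. It is an involution. The map
\[
\Lambda:I\longrightarrow x\fh y,\qquad \Lambda(w)=x\varphi(w)=\varphi(zw),
\]
is a linear isomorphism which raises the weight by one.
The linear part of Kawashima's relations is $\KK=\Lambda(I*I)$.

\section{Proof of the main theorem}
\subsection{Preliminaries}
We begin by transporting the operators to $A$.
The first two lemmas are essentially known (see \cite{ikz,kawashima,tanaka}, and \cite{mt} for the role of the antipode). We include their short proofs.

\begin{lem}\label{transport}
For $w\in I$ and $n\geq1$, we have
\[
\partial_n\Lambda(w)=-\Lambda(z_n*w),\qquad \tau\Lambda(w)=-\Lambda(Sw).
\]
\end{lem}

\begin{proof}
The derivation $\delta_n=\varphi\partial_n\varphi$ of $\fh$ sends $x$ to $0$, and sends both $y$ and $z$ to $-zz_n$.
Hence $\delta_n(z_k)=-z_{k+n}-z_kz_n$, and so $z_n*w=z_nw-\delta_n(w)$. This gives
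\begin{equation}\label{delta}
\delta_n(zw)=-z(z_n*w)\qquad(w\in A).
\end{equation}
Applying $\varphi$, we get the first formula.

Write $w=w'y$. Then $\tau\Lambda(w)=-x\,\tau\varphi(w')\,y=\Lambda(\varphi\tau\varphi(w')\,y)$.
The anti-automorphism $\varphi\tau\varphi$ sends $x$ to $x$ and $y$ to $-z$.
By Proposition \ref{qsym}\,(3), we have $\varphi\tau\varphi(w')\,y=-Sw$.
\end{proof}

\begin{lem}\label{ohno}
The coefficients of the series $(\sigma-\tau\sigma\tau)(w)$, for $w\in x\fh y$, span $\DD$. Consequently $\OO=\DD+\TT$.
\end{lem}

\begin{proof}
Consider the automorphism $h=\exp(\sum_{n\geq1}\partial_nu^n/n)=\sum_{m\geq0}h_mu^m$ of $\fh[[u]]$. It fixes $z$.
In $A[[u]]$ we have $\exp(-\sum_nz_nu^n/n)=\sum_m(-u)^my^m$, where $y^m$ is the word of length $m$. Indeed, $\ev_M$ sends both sides to $\prod_m(1-t_mu)$.
By \eqref{delta}, it follows that $h(x)=x(1-yu)^{-1}$.
The automorphism $\tau\sigma\tau\sigma^{-1}$ takes the same values on $x$ and $z$, so it is equal to $h$. Therefore
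\[
\sigma-\tau\sigma\tau=(1-h)\sigma .
\]
The coefficient of $u^m$ on the right is $-h_m-\sum_{0<i<m}h_i\sigma_{m-i}$ for $m\geq1$, and all these operators preserve $x\fh y$.
By induction on $m$, the span in question is $\sum_{m\geq1}h_m(x\fh y)$.
Now $h_m-\partial_m/m$ is a polynomial without constant term in $\partial_1,\ldots,\partial_{m-1}$, so this span is $\DD$.

The last assertion follows from $\TT\subset\OO$ and from the congruence $\sigma_m(w-\tau w)\equiv(\sigma_m-\tau\sigma_m\tau)(w)\pmod{\TT}$.
\end{proof}

For $w=z_{k_1}\cdots z_{k_r}$, put $\kappa_i=k_{i+1}+\cdots+k_r$ and
\[
E_c(w)=\sum_{i=1}^{r}(k_i-c\kappa_i)\,z_{k_1}\cdots z_{k_i+1}\cdots z_{k_r}
-c\sum_{i=0}^{r}\kappa_i\,z_{k_1}\cdots z_{k_i}z_1z_{k_{i+1}}\cdots z_{k_r}.
\]
We extend $E_c$ linearly to $A$ and set
\[
q_n(c)=\frac{1}{(n-1)!}E_c^{\,n-1}(z_1).
\]
This element has weight $n$ and depends polynomially on $c$. We have $q_n(0)=z_n$.
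Part (2) of the next lemma is a form of the result of Tanaka \cite{tanaka} and of Kaneko, Murahara and Murakami \cite{kmm}. We derive it from part (1), which we also need later.

\begin{lem}\label{field}
\begin{enumerate}
\item[(1)] Put $s_m=t_{m+1}+\cdots+t_M$. Then $\ev_M\circ E_c=X\circ\ev_M$, where
\[
X=\sum_{m=1}^{M}t_m(t_m-cs_m)\frac{\partial}{\partial t_m}.
\]
In particular, $E_c$ is a derivation of $A$.
\item[(2)] For $w\in I$, we have $\partial_n^{(c)}\Lambda(w)=-\Lambda(q_n(c)*w)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The operator $X$ multiplies a monomial $t_{m_1}^{k_1}\cdots t_{m_r}^{k_r}$ by
\[
\sum_{i=1}^rk_it_{m_i}-c\sum_{l=1}^{M}t_l\sum_{j:\,m_j<l}k_j .
\]
The inner sum is $\kappa_i$ when $m_{i+1}<l\leq m_i$, where $m_0=\infty$ and $m_{r+1}=0$.
Separating the cases $l=m_i$ and $l<m_i$, we get the two sums in the definition of $E_c$.
The last assertion follows from Proposition \ref{qsym}\,(2).

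(2) For $a,b\geq0$ and $w\in I$, write $\langle a,w,b\rangle=x^azwx^b$.
When $w$ runs over words, these elements are linearly independent, because their terms $x^aywx^b$ of highest degree in $y$ are distinct.
On their span we can thus define, for $q\in A$,
\[
\mu_q\langle a,w,b\rangle=\langle a,q*w,b\rangle .
\]
By \eqref{delta}, we have $\delta_1=-\mu_{z_1}$ on this span.

Put $\Theta=\varphi\theta^{(c)}\varphi$.
Formula \eqref{theta} is multilinear, so it holds for arbitrary elements $a_i$ of weight one.
Hence $\Theta$ is given by the same formula, with $x$ in place of $z$ and $\delta_1$ in place of $\partial_1$.
The part not involving $c$ inserts $x$ once between any two adjacent factors, and with coefficient $1/2$ at each end.
The part involving $c$ replaces one factor $y$ or $z$ by $-zy$, with coefficient $c$ times the number of factors to its right.
Therefore
\begin{align*}
\Theta\langle a,w,b\rangle={}&\langle a,E_cw,b\rangle-cb\,\langle a,z_1*w,b\rangle\\
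&+\bigl(a+\tfrac12\bigr)\langle a+1,w,b\rangle+\bigl(b+\tfrac12\bigr)\langle a,w,b+1\rangle .
\end{align*}
The last three terms define operators which commute with $\mu_q$.
As $E_c$ is a derivation, we obtain $[\Theta,\mu_q]=\mu_{E_cq}$.
Thus $\varphi\partial_n^{(c)}\varphi=-\mu_{q_n(c)}$ on the span, and the claim follows by taking $a=b=0$.
\end{proof}

The vector field $X$ can be integrated explicitly. We now regard $c$ as an indeterminate and put
\[
f_t(u)=\int_0^u(1-tv)^c\,dv=\sum_{n\geq0}\frac{(-t)^n}{n+1}\binom{c}{n}u^{n+1}.
\]
Define $\Q[c]$-linear operators $\Gamma_n$ on $\Q[c][[u]]$ by
\[
g(f_t(u))=\sum_{n\geq0}t^n\,(\Gamma_ng)(u).
\]
Then $\Gamma_0=1$, and $\Gamma_n$ is homogeneous of degree $n$ in $u$.
For a word $w=z_{k_1}\cdots z_{k_r}$, write $\Gamma_w=\Gamma_{k_1}\cdots\Gamma_{k_r}$, and put
\[
F(u)=\sum_{w}w\cdot\Gamma_w(u)\in A[c][[u]].
\]
The sum runs over the basis of words of $A$, including the empty word.

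\begin{lem}\label{diffeo}
For $j\geq1$ we have $F(u)^j=\sum_ww\cdot\Gamma_w(u^j)$. Moreover,
\begin{equation}\label{logF}
\log F'(u)=-c\sum_{n\geq1}q_n(c)\frac{u^n}{n}.
\end{equation}
\end{lem}

\begin{proof}
It suffices to prove both identities after applying $\ev_M$. By the definition of $\Gamma_n$,
\[
g\circ f_{t_1}\circ\cdots\circ f_{t_M}
=\Bigl(\sum_nt_M^n\Gamma_n\Bigr)\cdots\Bigl(\sum_nt_1^n\Gamma_n\Bigr)g
=\sum_w\ev_M(w)\,\Gamma_wg .
\]
Taking $g=u$ shows that $\ev_MF=f_{t_1}\circ\cdots\circ f_{t_M}$. Taking $g=u^j$ then gives the first identity.

Put $t_m(u)=e^{uX}t_m$ and $s_m(u)=\sum_{l>m}t_l(u)$.
Since $e^{uX}$ is a ring homomorphism, we have
\begin{equation}\label{ode}
t_m'(u)=t_m(u)\bigl(t_m(u)-cs_m(u)\bigr),\qquad t_m(0)=t_m .
\end{equation}
Define $U_M=u$ and $U_{m-1}=f_{t_m}(U_m)$, so that $U_0=\ev_MF$. We show by descending induction on $m$ that
\begin{equation}\label{Um}
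U_m'=\exp\Bigl(-c\int_0^us_m(v)\,dv\Bigr).
\end{equation}
This is clear for $m=M$. Assume it for some $m\geq1$, and put $\eta=t_mU_m'/(1-t_mU_m)$. Then
\[
\eta(0)=t_m,\qquad \eta'=\eta\,(\eta+U_m''/U_m')=\eta\,(\eta-cs_m(u)).
\]
A power series solution of \eqref{ode} is unique, so $\eta=t_m(u)$.
Integrating, we get $1-t_mU_m=\exp(-\int_0^ut_m(v)\,dv)$.
As $U_{m-1}'=(1-t_mU_m)^cU_m'$, this proves \eqref{Um} for $m-1$.

Finally, Lemma \ref{field}\,(1) gives $s_0(u)=e^{uX}\ev_M(z_1)=\sum_{n\geq1}\ev_M(q_n(c))u^{n-1}$.
Hence \eqref{Um} for $m=0$ is \eqref{logF}.
\end{proof}

Let $B(C)$ be the subalgebra of $A$ generated by the $q_n(\gamma)$ with $n\geq1$ and $\gamma\in C$. Write $B(C)^+=B(C)\cap I$.

\begin{lem}\label{key}
\begin{enumerate}
\item[(1)] We have $\Delta B(C)\subset B(C)\otimes B(C)$.
\item[(2)] The image of $B(C)^+$ in $I/(I*I)$ has dimension $b_n$ in weight $n$.
\end{enumerate}
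\end{lem}

\begin{proof}
(1) We may assume that $C=\{\gamma\}$. If $\gamma=0$, the generators $z_n$ are primitive.
Let $\gamma\neq0$, and specialize $c$ to $\gamma$.
By \eqref{logF}, the algebra $B(C)$ is generated by the coefficients of $F$, hence also by the elements $\Omega_{ij}=[u^i]F(u)^j$ with $i,j\geq1$.
The first identity of Lemma \ref{diffeo} and the rule $\Gamma_{ww'}=\Gamma_w\Gamma_{w'}$ give
\[
\Delta\Omega_{ij}=\sum_{l}\Omega_{il}\otimes\Omega_{lj},
\]
which proves (1).

(2) The graded dual of $A$ is the free associative algebra $N=\Q\langle Y_1,Y_2,\ldots\rangle$, where the monomials $Y_{k_1}\cdots Y_{k_r}$ form the basis dual to the words.
Its coproduct makes $1+\sum_nY_nt^n$ group-like.
Hence the elements $\xi_n$ defined by
\[
\sum_{n\geq1}\xi_nt^n=\log\Bigl(1+\sum_{n\geq1}Y_nt^n\Bigr)
\]
are primitive, and they freely generate $N$.
By Friedrichs' criterion (\cite[Theorem 1.4]{reu}), the space $\fp$ of primitive elements of $N$ is the Lie algebra generated by the $\xi_n$.
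On the other hand, $\fp$ is the annihilator of $\Q+I*I$, so it is the graded dual of $I/(I*I)$.

Let $\pi$ be the representation of $N$ on $\Q[c][[u]]$ with $\pi(Y_n)=\Gamma_n$, and put $\ell_n=u^{n+1}d/du$.
The operator $\sum_n\pi(\xi_n)t^n$ is the logarithm of the automorphism $g\mapsto g\circ f_t$, so it is a derivation.
By homogeneity,
\[
\pi(\xi_n)=v_n(c)\,\ell_n\qquad\text{with } v_n\in\Q[c].
\]
We need three properties of $v_n$.
For $n\geq1$, the matrix entries of $\Gamma_n$ are polynomials in $c$ of degree at most $n$, divisible by $c$.
Hence $\deg v_n\leq n$. For the same reason $\pi(\xi_n)\equiv\Gamma_n\pmod{c^2}$, and applying this to $u$ gives
\begin{equation}\label{linear}
v_n(c)\equiv-\frac{c}{n(n+1)}\pmod{c^2}.
\end{equation}
Lastly, for $c=-2$ the series $f_t(u)=u/(1-tu)$ is the flow of $\ell_1$. Hence $v_n(-2)=0$ for $n\geq2$.

Put
\[
\fm_1=\Q\,c\,\ell_1,\qquad
\fm_n=\{\,c(c+2)g(c)\,\ell_n\mid g\in\Q[c],\ \deg g\leq n-2\,\}\quad(n\geq2).
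\]
We claim that $\pi(\fp_n)=\fm_n$.
Since $[\ell_i,\ell_j]=(j-i)\ell_{i+j}$, the sum of the $\fm_n$ is a Lie algebra over $\Q$. It contains all $\pi(\xi_n)$ by the three properties above.
Thus $\pi(\fp_n)\subset\fm_n$, and equality holds for $n=1,2$ by \eqref{linear}.
Let $n\geq3$ and assume equality for $n-1$. Then $\pi(\fp_n)$ contains $[\fm_1,\fm_{n-1}]$, which is the hyperplane of $\fm_n$ formed by the multiples of $c^2$.
By \eqref{linear}, the element $\pi(\xi_n)$ lies outside this hyperplane. This proves the claim.

For $\xi\in\fp_n$, write $\pi(\xi)=v_\xi(c)\ell_n$.
Pairing $\xi$ with the coefficients of $F$ gives $\pi(\xi)u=v_\xi(c)u^{n+1}$.
Since $\log F'\equiv F'-1$ modulo $I*I$, formula \eqref{logF} yields the identity of polynomials
\[
\xi(q_n(c))=-n(n+1)\,v_\xi(c)/c .
\]
In weight $n$, the image of $B(C)^+$ in $I/(I*I)$ is spanned by the $q_n(\gamma)$ with $\gamma\in C$.
Its dimension is therefore that of the space of functions on $C$ defined by the polynomials $v_\xi(c)/c$.
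By the claim, these polynomials are the constants if $n=1$. If $n\geq2$, they are the polynomials $(c+2)g(c)$ with $\deg g\leq n-2$.
The dimension is $1$ in the first case and $\min\{\nu,n-1\}$ in the second.
\end{proof}

Finally we choose generators of $A$ which are adapted both to the antipode and to every $B(C)$.
We use the standard eigenspace decomposition of a commutative Hopf algebra (cf.\ \cite{patras}).
Let $\Psi:A\to A$ be the composite of $\Delta$ with the product, and put $V=\ker(\Psi-2)$.

\begin{lem}\label{gens}
We have $A=\Sym(V)$, and $S=-1$ on $V$.
Moreover, $B(C)=\Sym(V_C)$, where the graded space $V_C=V\cap B(C)$ has dimension $b_n$ in weight $n$.
\end{lem}

\begin{proof}
As $A$ is commutative, $\Psi$ is an algebra endomorphism. It preserves the weight.
Let $B$ be $A$ or $B(C)$, and let $J=B\cap I$.
Since $\Delta B\subset B\otimes B$, the map $\Psi$ preserves $B$ and acts as $2$ on $J/J^2$. It therefore acts as $2^j$ on $J^j/J^{j+1}$.
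In each weight this filtration is finite, and the eigenvalues $2^j$ are distinct.
Hence $V\cap B$ maps isomorphically onto $J/J^2$, and so it generates $B$.

For $B=A$, this gives $V\cong I/(I*I)$, and Proposition \ref{qsym}\,(1) shows that $A=\Sym(V)$.
The antipode commutes with $\Psi$ because $A$ is commutative, and it acts as $-1$ on $I/(I*I)$. Hence it acts as $-1$ on $V$.

For $B=B(C)$, we obtain $B(C)=\Sym(V_C)$.
Thus $V_C$ maps isomorphically onto the image of $B(C)^+$ in $I/(I*I)$, and Lemma \ref{key}\,(2) gives its dimension.
\end{proof}

\subsection{Proof of the main theorem}
We prove a more precise statement. Choose a graded complement $W_C$ of $V_C$ in $V$.

\begin{thm}\label{structure}
The map $\Lambda$ induces isomorphisms
\begin{align*}
V\oplus\bigoplus_{j\geq2}\Sym^j(W_C)&\cong x\fh y/\DD(C),\\
V\oplus\bigoplus_{j\geq3,\ j\text{ odd}}\Sym^j(W_C)&\cong x\fh y/(\DD(C)+\TT),\\
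V&\cong x\fh y/\KK .
\end{align*}
\end{thm}

\begin{proof}
By Lemma \ref{gens}, we have $I=\bigoplus_{j\geq1}\Sym^j(V)$ and $I*I=\bigoplus_{j\geq2}\Sym^j(V)$. This gives the third isomorphism.

By Lemmas \ref{field}\,(2) and \ref{gens},
\[
\Lambda^{-1}\DD(C)=\sum_{\gamma\in C}\sum_{n\geq1}q_n(\gamma)*I=B(C)^+*I=V_C*I .
\]
Take homogeneous bases of $V_C$ and $W_C$.
The space $V_C*I$ is spanned by the monomials with at least two factors, of which at least one lies in $V_C$.
This gives the first isomorphism.

By Lemma \ref{transport}, we have $\Lambda^{-1}\TT=(1+S)I$.
The algebra automorphism $S$ acts as $(-1)^j$ on $\Sym^j(V)$. Hence $\Lambda^{-1}\TT$ is spanned by the monomials with a positive even number of factors.
This gives the second isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Since $A=\Sym(V_C)\otimes\Sym(W_C)$, the Hilbert series of $\Sym(W_C)$ is $P(t)$.
If $w_n$ is the dimension of $W_C$ in weight $n$, then $P(t)=\prod_n(1-t^n)^{-w_n}$.
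Counting $\Sym^j(W_C)$ with the sign $(-1)^j$, we get instead
\[
\prod_{n\geq1}(1+t^n)^{-w_n}=\frac{P(t^2)}{P(t)}.
\]
Thus the sum of the odd symmetric powers of $W_C$ has Hilbert series $\frac12\bigl(P(t)-P(t^2)/P(t)\bigr)$.

Now $V=V_C\oplus\Sym^1(W_C)$, the map $\Lambda$ raises the weight by one, and $x\fh y$ has dimension $2^{k-2}$ in weight $k$.
The two formulas therefore follow from Theorem \ref{structure}.
The last assertion follows from Lemma \ref{ohno} and the inclusion $\DD\subset\DD(\Q)$.
\end{proof}

\section{Applications}
\subsection{Comparison of the families}
The following result extends Tanaka's computations (\cite{tanaka}) to all weights.

\begin{cor}\label{compare}
Let $k\geq2$.
\begin{enumerate}
\item[(1)] $\OO_k=\KK_k$ if and only if $k\leq9$.
\item[(2)] $\DD(\Q)_k=\KK_k$ if and only if $k\leq10$.
\item[(3)] $\OO_k+\DD(\Q)_k=\KK_k$ if and only if $k\leq15$.
\item[(4)] $\DD(\Q)_k\not\subset\OO_k$ for $k\geq10$, and $\OO_k\not\subset\DD(\Q)_k$ for $k\geq11$.
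\end{enumerate}
\end{cor}

\begin{proof}
Let $L_n$ be the dimension of $V$ in weight $n$.
From $\prod_n(1-t^n)^{-L_n}=(1-t)/(1-2t)$ we see that $L_1=1$, and that $L_n$ is the number of binary Lyndon words of length $n$ for $n\geq2$.
Thus $L_2=1$, $L_3=2$ and $L_4=3$.
For $n\geq5$ we have $L_n\geq n$, because $0^a1^{n-a}$ $(0<a<n)$ and $0^{n-3}101$ are Lyndon words.
Hence $W_{\{0\}}$ is non-zero exactly in the weights $n\geq3$, and $W_{\Q}$ exactly in the weights $n\geq5$.

By Theorem \ref{structure}, the quotients of $\KK$ by $\OO$, by $\DD(\Q)$ and by $\OO+\DD(\Q)$ correspond under $\Lambda$ to
\[
\bigoplus_{j\geq3,\ j\text{ odd}}\Sym^j(W_{\{0\}}),\qquad
\bigoplus_{j\geq2}\Sym^j(W_{\Q}),\qquad
\bigoplus_{j\geq3,\ j\text{ odd}}\Sym^j(W_{\Q}).
\]
These spaces are non-zero in weight $k-1$ exactly when $k-1$ is at least $9$, $10$ and $15$, respectively. This proves (1), (2) and (3).

For (4), take a non-zero element $a\in W_{\{0\}}$ of weight $3$. It lies in $V_{\Q}$, since $V_{\Q}$ and $V$ agree in weight $3$.
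If $k\geq10$, take a non-zero $v\in W_{\{0\}}$ of weight $k-7$.
Then $\Lambda(a*a*v)$ lies in $\DD(\Q)_k$, and by Theorem \ref{structure} it does not lie in $\OO_k$.
If $k\geq11$, take non-zero $v',v''\in W_{\Q}$ of weights $5$ and $k-6$.
Then $\Lambda(v'*v'')$ lies in $\TT_k\subset\OO_k$, but not in $\DD(\Q)_k$.
\end{proof}

Since $L_{k-1}=O(2^k/k)$, the ratio $\dim\KK_k/2^{k-2}$ tends to $1$. The smaller families miss a fixed proportion.

\begin{cor}\label{limit}
Put $\alpha=\prod_{n\geq1}(1-2^{-n})$ and $\beta=\frac12\prod_{n\geq2}(1-2^{-n})^{n-1}$.
As $k\to\infty$, the dimensions of $\DD_k$, $\OO_k$, $\DD(\Q)_k$ and $(\OO+\DD(\Q))_k$, divided by $2^{k-2}$, tend respectively to
\[
1-\alpha\approx0.711,\qquad 1-\frac{\alpha}{2}\approx0.856,\qquad
1-\beta\approx0.827,\qquad 1-\frac{\beta}{2}\approx0.914 .
\]
\end{cor}

\begin{proof}
The product $\prod_n(1-t^n)^{b_n}$ is holomorphic and has no zero in $|t|<1$.
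Hence the only pole of $P(t)$ in that disc is the simple pole $t=1/2$, and
\[
[t^{k-1}]P(t)\sim2^{k-2}\prod_{n\geq1}(1-2^{-n})^{b_n}.
\]
The function $P(t^2)/P(t)$ is holomorphic in $|t|<1/\sqrt2$, so its coefficient of $t^{k-1}$ is $o(2^k)$.
Now apply Theorem \ref{main}.
\end{proof}

\subsection{Finite multiple zeta values}
Let $Z_{\mathcal A}$ be the linear map from $I$ to $\prod_p\mathbb{F}_p/\bigoplus_p\mathbb{F}_p$ with
\[
Z_{\mathcal A}(z_{k_1}\cdots z_{k_r})=\Bigl(\sum_{p>m_1>\cdots>m_r>0}m_1^{-k_1}\cdots m_r^{-k_r}\bmod p\Bigr)_p .
\]
Hoffman's dual is the linear involution $T$ of $I$ which exchanges $x$ and $y$ in every letter of a word except the last.
Oyama's Ohno-type relation (\cite{oyama}) states that $Z_{\mathcal A}$ vanishes on $(\sigma_m-T\sigma_mT)(w)$ for all $w\in I$ and $m\geq0$.
Horikawa, Murahara and Oyama (\cite{hmo}) showed that these relations are equivalent to Murahara's derivation relations, whose number is tabulated up to weight $14$ in \cite{murahara}.

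\begin{cor}
For $k\geq1$, the number of linearly independent Ohno-type relations of weight $k$ for finite multiple zeta values is
\[
2^{k-1}-1-[t^k]\,\frac{1-t}{1-2t}\prod_{n\geq1}(1-t^n).
\]
\end{cor}

\begin{proof}
The automorphism $\bar\sigma=\tau\sigma\tau$ fixes $y$ and sends $x$ to $x(1-yu)^{-1}$.
Let $\tilde\sigma$ be the automorphism which fixes $y$ and sends $x$ to $(1-yu)^{-1}x$.
Checking on $x$ and $y$, we find $\tilde\sigma(w')=(1-yu)^{-1}\bar\sigma(w')(1-yu)$ for all $w'\in\fh$.
For $w=w'y$, it follows that
\[
x\,T\sigma T(w)=x\,\tilde\sigma(w')(1-yu)^{-1}y=x(1-yu)^{-1}\bar\sigma(w')\,y=\bar\sigma(xw).
\]
Hence $x\,(\sigma-T\sigma T)(w)=(\sigma-\bar\sigma)(xw)$.
By Lemma \ref{ohno}, left multiplication by $x$ maps the span of the Ohno-type relations of weight $k$ isomorphically onto $\DD_{k+1}$.
Theorem \ref{main} with $C=\{0\}$ gives the formula.
\end{proof}

\begin{thebibliography}{99}
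\bibitem{hoffman1}M. E. Hoffman, The algebra of multiple harmonic series, J. Algebra \textbf{194} (1997), 477--495.
\bibitem{hoffman2}M. E. Hoffman, Quasi-shuffle products, J. Algebraic Combin. \textbf{11} (2000), 49--68.
\bibitem{hmo}Y. Horikawa, H. Murahara and K. Oyama, A note on derivation relations for multiple zeta values and finite multiple zeta values, arXiv:1809.08389.
\bibitem{ikz}K. Ihara, M. Kaneko and D. Zagier, Derivation and double shuffle relations for multiple zeta values, Compositio Math. \textbf{142} (2006), 307--338.
\bibitem{kmm}M. Kaneko, H. Murahara and T. Murakami, Quasi-derivation relations for multiple zeta values revisited, Abh. Math. Semin. Univ. Hambg. \textbf{90} (2020), 151--160.
\bibitem{kawashima}G. Kawashima, A class of relations among multiple zeta values, J. Number Theory \textbf{129} (2009), 755--788; arXiv:math/0702824.
\bibitem{mr}C. Malvenuto and C. Reutenauer, Duality between quasi-symmetric functions and the Solomon descent algebra, J. Algebra \textbf{177} (1995), 967--982.
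\bibitem{murahara}H. Murahara, Derivation relations for finite multiple zeta values, Int. J. Number Theory \textbf{13} (2017), 419--427; arXiv:1512.08696.
\bibitem{mt}H. Murahara and T. Tanaka, Algebraic aspects of rooted tree maps, Ramanujan J. \textbf{60} (2023), 123--139.
\bibitem{ohno}Y. Ohno, A generalization of the duality and sum formulas on the multiple zeta values, J. Number Theory \textbf{74} (1999), 39--43.
\bibitem{oyama}K. Oyama, Ohno-type relation for finite multiple zeta values, Kyushu J. Math. \textbf{72} (2018), 277--285.
\bibitem{patras}F. Patras, L'alg\`ebre des descentes d'une big\`ebre gradu\'ee, J. Algebra \textbf{170} (1994), 547--566.
\bibitem{reu}C. Reutenauer, \textit{Free Lie Algebras}, Oxford University Press, 1993.
\bibitem{tanaka}T. Tanaka, On the quasi-derivation relation for multiple zeta values, J. Number Theory \textbf{129} (2009), 2021--2034; arXiv:0710.4920.
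\end{thebibliography}
\end{document}
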